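\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Hole probability of the ideal Fermi gas in convex domains\\ at low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the probability that a large convex domain contains no particle of the $d$-dimensional ideal Fermi gas at temperature $T>0$. We find the leading term of its logarithm, with an error estimate, when the inradius $R$ of the domain tends to infinity and $T$ tends to zero at arbitrary relative speeds. The answer is an explicit integral involving the volumes of the inner parallel sets of the domain. For balls, this proves the scaling law and the phase transition of order $3(d+1)/2$ predicted by Del Vecchio Del Vecchio, Le Doussal and Schehr. For convex domains, it answers their question about other shapes: a transition always occurs at $\pi RT=1$, but its order depends on the shape. We also treat a class of dispersion relations, and show that the transition is absent for massless fermions.
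\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The ideal Fermi gas at positive temperature}
The subject of this paper is the determinantal point process on $\R^d$, $d\geq 1$, with correlation kernel
\begin{equation}\label{eq:kernel}
K_T(x,y)=\frac{1}{(2\pi)^d}\int_{\R^d}e^{ik\cdot(x-y)}\sigma_T(k)\,dk,\qquad
\sigma_T(k)=\frac{1}{1+e^{(|k|^2-1)/(2T)}},\qquad T>0.
\end{equation}
It gives the positions of non-interacting spinless fermions with energy $|k|^2/2$ in the grand canonical ensemble at temperature $T$ \cite{Macchi,Sosh}. The chemical potential is $1/2$, so that the Fermi momentum is $1$. Any other positive chemical potential is reduced to this one by a dilation. For $d=1$, \eqref{eq:kernel} is the finite-temperature sine kernel of \cite{IIKS}.

We write $\widehat f(k)=(2\pi)^{-d/2}\int f(x)e^{-ik\cdot x}dx$, and denote by $\Op(a)$ the operator on $L^2(\R^d)$ that multiplies $\widehat f$ by $a$. For a bounded open set $\Lambda\subset\R^d$ with characteristic function $\chi_\Lambda$, the truncated Wiener--Hopf operator and its Fredholm determinant are
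\begin{equation}
W_\Lambda(a)=\chi_\Lambda\Op(a)\chi_\Lambda\quad\textrm{on }L^2(\Lambda),\qquad D_\Lambda(a)=\det W_\Lambda(a),
\end{equation}
with the convention $D_\emptyset(a)=1$. The probability that $\Lambda$ contains no particle equals $D_\Lambda(1-\sigma_T)$; cf.\ \cite{Sosh}.

Throughout, $\Omega\subset\R^d$ is a bounded open convex set of inradius $1$. No smoothness is assumed. Our aim is to understand the behavior of
\begin{equation}\label{def:F}
F(R;T):=\ln\textrm{Prob}\,(\textrm{there is no particle in }R\Omega)=\ln D_{R\Omega}(1-\sigma_T)
\end{equation}
for large $R$ and small $T$.

\subsection{Hole probability at fixed temperature and at zero temperature}
If $T>0$ is fixed, the symbol $1-\sigma_T$ is smooth and bounded away from zero. The Szeg\H{o} limit theorem then gives
\begin{equation}\label{eq:Szego}
F(R;T)\sim \frac{R^d|\Omega|}{(2\pi)^d}\int_{\R^d}\ln(1-\sigma_T(k))\,dk,\qquad R\to+\infty,
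\end{equation}
where $|\cdot|$ is the Lebesgue measure. Further terms are found in \cite{Kac,Widom60,Rocca}.

At $T=0$ the symbol vanishes on the unit ball, and the decay is faster. For $d=1$ one has $F(R;0)\sim-R^2/2$ \cite{Dyson,Widom94}. When $\Omega$ is the unit ball of $\R^d$, the order $R^{d+1}$ was predicted by Torquato, Scardicchio and Zachary \cite{TSZ}. Gouraud, Le Doussal and Schehr \cite{GLS} then obtained
\begin{equation}\label{eq:kappa}
F(R;0)\sim-\kappa_dR^{d+1},\qquad \kappa_d=\frac{2}{(d+1)\,(d+1)!},
\end{equation}
by separating the angular variables.

\subsection{The crossover regime}
The right hand side of \eqref{eq:Szego} is of order $R^d/T$ for small $T$, so the two behaviors compete when $RT$ is of order one. For $d=1$ this regime was analyzed by Xu \cite{Xu} with the Riemann--Hilbert method. He found a third order phase transition, described by the Hastings--McLeod solution of the Painlev\'e II equation.

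For the unit ball in any dimension, Del Vecchio Del Vecchio, Le Doussal and Schehr \cite{DLS} predicted that
\begin{equation}\label{eq:prediction}
F(R;T)\sim-R^{d+1}\Phi_d(u),\qquad R\to+\infty,\quad u=2RT\ \textrm{fixed},
\end{equation}
with an explicit function $\Phi_d$ that has a singularity of order $3(d+1)/2$ at $u=2/\pi$. They factorize the determinant into finite-temperature Bessel determinants and replace each factor by the minimal energy of a Coulomb gas. This step is heuristic, and the outcome is checked numerically. At the end of their paper they ask how universal $\Phi_d$ is and, in particular, what happens for domains of other shapes.

To our knowledge, \eqref{eq:prediction} has not been proved for any $d\geq2$, and no formula has been proposed for other shapes in this regime. Finite-temperature Bessel determinants of fixed order are studied in \cite{HXZ}, whereas \eqref{eq:prediction} involves orders proportional to $R$. The two-parameter trace formulas of \cite{LSS,Sobolev} allow general domains and the Fermi symbol. However, they concern test functions that are continuous on $[0,1]$, and so do not cover $\ln(1-x)$.

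In the present work we prove \eqref{eq:prediction} in every dimension, and find the corresponding law for every convex $\Omega$.

\section{Statement of results}

Let $\B_r$ be the open ball of radius $r$ centered at the origin, and let $\omega_d$ be the volume of the unit ball of $\R^d$. We set
\begin{equation}
\gamma_d=\frac{\omega_{d+1}}{(2\pi)^d}=\frac{2}{(d+1)!\,\omega_d},\qquad x_+=\max(x,0).
\end{equation}
The inner parallel sets and the inradius of a bounded open set $\Lambda$ are
\begin{equation}
\Lambda_\rho=\{x:\dist(x,\R^d\setminus\Lambda)>\rho\},\quad\rho\geq0,\qquad r(\Lambda)=\sup_x\dist(x,\R^d\setminus\Lambda).
\end{equation}

\subsection{Large hole asymptotics}
We begin with an estimate that covers the whole low temperature region.

\begin{thm}\label{thm:asy}
Let $\Omega\subset\R^d$ be a bounded open convex set of inradius $1$, and define
\begin{equation}\label{def:Phi}
\Phi_\Omega(t)=\gamma_d\int_0^1\left(1-t^2\rho^2\right)_+^{\frac{d+1}{2}}|\Omega_\rho|\,d\rho,\qquad t\geq0.
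\end{equation}
There is a constant $C_\Omega$ such that, for all $R\geq1$ and $0<T\leq1$,
\begin{equation}\label{eq:main}
\left|F(R;T)+R^{d+1}\Phi_\Omega(\pi RT)\right|\leq C_\Omega R^d\min\left(R,T^{-1}\right)^{1/2}.
\end{equation}
In particular, uniformly in the same range,
\begin{equation}\label{eq:mainrel}
F(R;T)=-R^{d+1}\Phi_\Omega(\pi RT)\left(1+O\left(R^{-1/2}+T^{1/2}\right)\right).
\end{equation}
\end{thm}

For the unit ball, \eqref{def:Phi} reads
\begin{equation}\label{eq:ball}
\Phi_{\B_1}(t)=\frac{2}{(d+1)!}\int_0^1\left(1-t^2\rho^2\right)_+^{\frac{d+1}{2}}(1-\rho)^d\,d\rho .
\end{equation}
We verify in the Appendix that $\Phi_{\B_1}(\pi u/2)$ is the function $\Phi_d(u)$ of \cite{DLS}, for every $d$. Theorem \ref{thm:asy} therefore proves \eqref{eq:prediction}. The value of \eqref{eq:ball} at $t=0$ is the constant $\kappa_d$ in \eqref{eq:kappa}.

\begin{remark}
In \cite{DLS} the density is held fixed, so the chemical potential $\mu$ depends on $T$ and tends to $1/2$ as $T\to0$. A dilation reduces that setting to ours, with $(R,T)$ replaced by $(\sqrt{2\mu}R,T/(2\mu))$. Since $\Phi_\Omega$ is continuous, the limit \eqref{eq:prediction} is unaffected.
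\end{remark}

\subsection{The phase transition}
The next theorem shows that the transition is present for every convex shape, at a temperature fixed by the inradius alone.

\begin{thm}\label{thm:transition}
Let $\Omega$ be as in Theorem \ref{thm:asy}.
\begin{enumerate}
\item[\rm(a)] The function $\Phi_\Omega$ is real analytic on $[0,1)$, and is not analytic at $t=1$.
\item[\rm(b)] Suppose that on some interval $[\rho_*,1)$, $0<\rho_*<1$, the volume $|\Omega_\rho|$ agrees with a polynomial $p(\rho)=v(1-\rho)^m+O((1-\rho)^{m+1})$, where $v>0$. Then $\Phi_\Omega$ agrees on $[1,1/\rho_*)$ with a function $\Phi^+_\Omega$ that is real analytic on $(0,1/\rho_*)$. Moreover, as $t\to1^-$,
\begin{equation}\label{eq:order}
\Phi_\Omega(t)-\Phi_\Omega^+(t)=(-1)^{m+1}2^{\frac{d+1}{2}}\gamma_d\,v\,\frac{m!\,\Gamma\left(\frac{d+3}{2}\right)}{\Gamma\left(m+\frac{d+5}{2}\right)}\,(1-t)^{m+\frac{d+3}{2}}\left(1+O(1-t)\right).
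\end{equation}
\item[\rm(c)] The hypothesis of {\rm(b)} holds for the ball with $m=d$. It holds for every polytope with $m=d-\dim Z$, where $Z$ is the set of centers of the inscribed unit balls.
\end{enumerate}
\end{thm}

Thus the transition has order $3(d+1)/2$ for the ball, as predicted, and also for cubes and simplices. The order is not universal. In the plane it is $9/2$ for the disc and the square, but $7/2$ for every rectangle that is not a square.

\begin{remark}
It is also conjectured in \cite{DLS} that a scaling function describes the window $t-1=O(R^{-2/3})$, as the Tracy--Widom distribution does for $d=1$ \cite{Xu}. That conjecture concerns terms much smaller than the error in \eqref{eq:main}, and we do not address it.
\end{remark}

\subsection{Other dispersion relations}
Let the energy of a particle be $\ve(|k|^2)$. We assume that
\begin{equation}\label{eq:admissible}
\ve\in C([0,\infty))\cap C^1((0,\infty))\textrm{ is concave and strictly increasing},\qquad\int_{\R^d}e^{-\ve(|k|^2)}dk<\infty .
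\end{equation}
Define $F_\ve(R;T)$ as in \eqref{def:F}, with the Fermi factor
\begin{equation}\label{eq:Fermigen}
\sigma_T(k)=\frac{1}{1+e^{(\ve(|k|^2)-\ve(1))/T}}.
\end{equation}
The function
\begin{equation}\label{def:varrho}
\varrho(y)=\frac1\pi\int_{y^2}^1\frac{\ve'(s)\,ds}{\sqrt{s-y^2}}=\frac1\pi\int_0^{1-y^2}\frac{\ve'(y^2+s)}{\sqrt s}\,ds,\qquad0<y\leq1,
\end{equation}
is continuous and strictly decreasing, because $\ve'$ is positive, continuous and nonincreasing. Let $c_\ve$ be its inverse on $[0,\varrho(0^+))$, extended by zero to $[0,\infty)$ if $\varrho(0^+)$ is finite.

\begin{thm}\label{thm:disp}
Let $\Omega$ be as in Theorem \ref{thm:asy}, and assume \eqref{eq:admissible}. Then, uniformly for $R\geq1$ and $0<T\leq1$,
\begin{equation}\label{eq:disp}
F_\ve(R;T)=-\gamma_dR^{d+1}\int_0^1c_\ve(RT\rho)^{d+1}|\Omega_\rho|\,d\rho+O\left(R^{d+1/2}\right).
\end{equation}
\end{thm}

The choice $\ve(s)=s/2$ gives $c_\ve(\rho)=(1-\pi^2\rho^2)_+^{1/2}$, and we are back to \eqref{def:Phi}. For massless fermions, $\ve(s)=\sqrt s$, one finds $c_\ve(\rho)=1/\cosh(\pi\rho)$. The scaling function is then
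$$\gamma_d\int_0^1\frac{|\Omega_\rho|\,d\rho}{\cosh^{d+1}(t\rho)},\qquad t=\pi RT,$$
which is analytic for all $t\geq0$. These two gases have the same Fermi surface and the same Fermi velocity, yet only the first has a transition.

\subsection{An estimate for Wiener--Hopf determinants}
Theorems \ref{thm:asy} and \ref{thm:disp} come from a non-asymptotic estimate. By a \emph{profile} we mean a nonincreasing integrable function $c:[0,\infty)\to[0,1]$. To a profile we attach
\begin{equation}\label{def:b}
b(k)=\exp\left(-2\int_0^\infty\left(c(\tau)^2-|k|^2\right)_+^{1/2}d\tau\right),\qquad
\cI(\Lambda,c)=\gamma_d\int_0^\infty c(\rho)^{d+1}|\Lambda_\rho|\,d\rho,
\end{equation}
and the length $\ell(c)\in[0,\infty]$ of the interval on which $c>0$.

\begin{thm}\label{thm:WH}
There is a constant $C$, depending only on $d$, such that the following holds for every profile $c$.
\begin{enumerate}
\item[\rm(a)] If $\Lambda$ is a bounded open set and $L=\min(r(\Lambda),\ell(c))$, then
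\begin{equation}\label{eq:upper}
\ln D_\Lambda(b)\leq-\cI(\Lambda,c)+C|\Lambda|\left(1+\sqrt L\right).
\end{equation}
\item[\rm(b)] If, in addition, $\Lambda$ is convex and $r(\Lambda)\geq1$, then
\begin{equation}\label{eq:lower}
\ln D_\Lambda(b)\geq-\cI(\Lambda,c)-C|\Lambda|\ln(\diam\Lambda).
\end{equation}
\end{enumerate}
\end{thm}

Some geometric assumption is needed in (b). Removing a closed null set from $\Lambda$ does not change the determinant, but it can make $\cI(\Lambda,c)$ much smaller.

\subsection{Plan of the proofs}
Both bounds in Theorem \ref{thm:WH} are obtained by deforming the domain and the symbol together. The domain shrinks through the sets $\Lambda_\rho$, while the part $\tau<\rho$ is removed from the integral that defines $b$. For large $\rho$ the determinant is equal to $1$.

Two one-dimensional ideas lie behind this deformation. One is Dyson's use of inverse scattering for Fredholm determinants \cite{Dyson}; in that language $b(k)$ is the semiclassical transmission coefficient of the barrier $c^2$ at energy $|k|^2$. The other is the representation of an external field by a monotone family of supports, due to Buyarov and Rakhmanov \cite{BR}. Our proofs use no result from these two papers.

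Section \ref{sec:ineq} collects elementary inequalities for determinants. In Section \ref{sec:upper} we prove \eqref{eq:upper} with Fourier multipliers of exponential type. In Section \ref{sec:lower} we prove \eqref{eq:lower}. The main tool there is an estimate for functions supported in a half-space, and this is where convexity enters. Theorems \ref{thm:asy} and \ref{thm:disp} are deduced in Section \ref{sec:proofs}, and Theorem \ref{thm:transition} is proved in Section \ref{sec:transition}. The Appendix identifies \eqref{eq:ball} with the formulas of \cite{DLS}.

In Sections \ref{sec:ineq}--\ref{sec:lower}, $C$ denotes constants that depend only on $d$. We shall often use the identity
\begin{equation}\label{eq:hemisphere}
\frac{2}{(2\pi)^d}\int_{\R^d}\left(\kappa^2-|k|^2\right)_+^{1/2}dk=\gamma_d\kappa^{d+1},\qquad\kappa\geq0.
\end{equation}

\section{Some inequalities for Fredholm determinants}\label{sec:ineq}

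Let $\cS$ be the class of positive, boundedly invertible operators $A$ on a separable infinite-dimensional Hilbert space for which $A-I$ is of trace class. For $A\in\cS$, put
$$\lambda_n(A)=\inf_{\dim V=n}\ \sup_{f\in V,\ \|f\|=1}\langle f,Af\rangle,\qquad n\geq1.$$
By the min-max principle, these numbers list the eigenvalues of $A$ below $1$ in increasing order. If there are only finitely many such eigenvalues, the remaining $\lambda_n(A)$ equal $1$.

\begin{lem}\label{lem:operators}
Let $A\in\cS$.
\begin{enumerate}
\item[\rm(a)] Let $S$ be a bounded operator with values in the space on which $A$ acts, and suppose that $S^*S\in\cS$. Then $S^*AS\in\cS$ and
$$\det(S^*AS)\geq\det A\cdot\det(S^*S)\qquad\textrm{if }A\leq I.$$
If $A\geq I$, the inequality is reversed.
\item[\rm(b)] If $A\leq I$, and $B\in\cS$ satisfies $B\leq MA$ with $M\geq1$, then
$$\ln\det B\leq\ln\det A+2(1+\ln M)\tr(I-A)+\tr(B-I)_+ .$$
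\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $S=U|S|$, where $|S|=(S^*S)^{1/2}\in\cS$ and $U$ is an isometry. Then $S^*AS=|S|\,U^*AU\,|S|$ belongs to $\cS$, and its determinant is $\det(U^*AU)\det(S^*S)$. If $A\leq I$, then $U^*AU\leq I$ and $\lambda_n(U^*AU)\geq\lambda_n(A)$ for all $n$. Hence $\det(U^*AU)\geq\det A$. If $A\geq I$, we argue in the same way with the eigenvalues above $1$, listed in decreasing order.

(b) Let $N$ be the number of $n$ with $\lambda_n(A)<1/2$, so that $N\leq2\tr(I-A)$. Since $\lambda_n(B)\leq M\lambda_n(A)$, we have
$$\ln\det B\leq\sum_{n\leq N}\ln\lambda_n(B)+\tr(B-I)_+\leq\sum_{n\leq N}\ln\lambda_n(A)+N\ln M+\tr(B-I)_+ .$$
On $[1/2,1]$ one has $\ln x\geq-2(1-x)$. Therefore $\sum_{n>N}\ln\lambda_n(A)\geq-2\tr(I-A)$, and the claim follows.
\end{proof}

Let $\Lambda$ be a nonempty bounded open set. If $g\in L^1\cap L^\infty$, then $W_\Lambda(g)$ is of trace class and
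\begin{equation}\label{eq:trace}
\tr W_\Lambda(g)=\frac{|\Lambda|}{(2\pi)^d}\int g(k)\,dk .
\end{equation}
Indeed, for $g\geq0$ both sides equal the squared Hilbert--Schmidt norm of $\Op(\sqrt g)\chi_\Lambda$.

We call $a$ a \emph{regular symbol} if $0<\inf a\leq\sup a<\infty$ and $a-1\in L^1$. In this case $W_\Lambda(a)\in\cS$. The function $b$ in \eqref{def:b} is a regular symbol with $b\leq1$, and $b(k)=1$ for $|k|\geq1$.

\begin{lem}\label{lem:symbols}
Let $a$ and $\widetilde a$ be regular symbols. Then
\begin{equation}\label{eq:Jensen}
\frac{|\Lambda|}{(2\pi)^d}\int\ln a\,dk\leq\ln D_\Lambda(a)\leq\frac{|\Lambda|}{(2\pi)^d}\int(a-1)\,dk .
\end{equation}
If $a\leq1$, then $D_\Lambda(a)\leq1$, and $D_\Lambda(a)$ does not increase when $\Lambda$ is enlarged. If $a\leq1$ and $\widetilde a\leq Ma$ with $M\geq1$, then
\begin{equation}\label{eq:compare}
\ln D_\Lambda(\widetilde a)\leq\ln D_\Lambda(a)+\frac{|\Lambda|}{(2\pi)^d}\int\Big(2(1+\ln M)(1-a)+(\widetilde a-1)_+\Big)dk .
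\end{equation}
\end{lem}

\begin{proof}
Let $(f_n)$ be an orthonormal eigenbasis of $W_\Lambda(a)$. Jensen's inequality gives $\ln\int a|\widehat f_n|^2\geq\int(\ln a)|\widehat f_n|^2$. Summing over $n$ and using \eqref{eq:trace}, we obtain the lower bound in \eqref{eq:Jensen}. The upper bound follows from $\ln x\leq x-1$.

The monotonicity in $\Lambda$ is Lemma \ref{lem:operators}(a), with $S$ an inclusion map. Finally, \eqref{eq:compare} follows from Lemma \ref{lem:operators}(b). Here we use that $W_\Lambda(\widetilde a)-I\leq W_\Lambda((\widetilde a-1)_+)$, which implies $\tr(W_\Lambda(\widetilde a)-I)_+\leq\tr W_\Lambda((\widetilde a-1)_+)$.
\end{proof}

\section{Upper bound for $\ln D_\Lambda(b)$}\label{sec:upper}

\subsection{A multiplier of exponential type}
Fix a smooth, even, nonnegative function $\theta$ supported in $\B_1$, with $\int\theta=1$. Put $\eta(k)=\int\theta(x)\cos(k\cdot x)\,dx$. Then $\eta$ is a real Schwartz function, $|\eta|\leq1$, and $\eta(k)\geq\cos1>1/2$ for $|k|\leq1$.

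For $0\leq\kappa\leq1$ and $\delta>2$, define
\begin{equation}\label{def:varphi}
\varphi(k)=1+\eta(k)^2\cosh^2\left(q\sqrt{\kappa^2-|k|^2}\right),\qquad q=\frac\delta2-1 .
\end{equation}
The hyperbolic cosine here is the classical continuous analogue of a Chebyshev polynomial.

\begin{lem}\label{lem:varphi}
Let $w(k)=(\kappa^2-|k|^2)_+^{1/2}$. The function $\varphi$ is a regular symbol with the following properties.
\begin{enumerate}
\item[\rm(1)] $1\leq\varphi\leq2e^{\delta w}$ on $\R^d$, and $\varphi\leq1+\eta^2$ for $|k|\geq\kappa$.
\item[\rm(2)] $(2\pi)^{-d}\int\ln(\varphi^2)\,dk\geq\delta\gamma_d\kappa^{d+1}-C$.
\item[\rm(3)] $\Op(\varphi)$ maps $L^2(\Lambda_{\rho+\delta})$ into $L^2(\Lambda_\rho)$, for every bounded open $\Lambda$ and every $\rho\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $|k|\geq\kappa$ the hyperbolic cosine in \eqref{def:varphi} is an ordinary cosine, and for $|k|\leq\kappa$ it lies between $e^{qw}/2$ and $e^{qw}$. This gives (1), and shows that $\varphi$ is regular. It also gives $\varphi\geq e^{(\delta-2)w}/16$ for $|k|\leq\kappa$. Since $\ln\varphi\geq0$ elsewhere, (2) follows from \eqref{eq:hemisphere}.

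For $z\in\mathbb{C}^d$, let $\zeta=\kappa^2-\sum_jz_j^2$. Then
$$\left(\Re\sqrt\zeta\right)^2=\frac{|\zeta|+\Re\zeta}{2}\leq\kappa^2+|\Im z|^2 .$$
Thus the entire function $\cosh(q\sqrt\zeta)$ is bounded in modulus by $e^{q(1+|\Im z|)}$. It follows that $\varphi-1$ extends to an entire function which is $O((1+|z|)^{-N}e^{\delta|\Im z|})$ for every $N$. By the Paley--Wiener theorem \cite[Theorem 7.3.1]{Hor}, $\Op(\varphi)-I$ is the convolution with a smooth function supported in $\overline{\B}_\delta$. Since $|x-y|>\delta$ whenever $x\notin\Lambda_\rho$ and $y\in\Lambda_{\rho+\delta}$, we obtain (3).
\end{proof}

\subsection{One step of the deformation}
For $\rho\geq0$, set
$$b_\rho(k)=\exp\left(-2\int_\rho^\infty\left(c(\tau)^2-|k|^2\right)_+^{1/2}d\tau\right),\qquad G(\rho)=\gamma_dc(\rho)^{d+1}|\Lambda_\rho| .$$

\begin{prop}\label{prop:step}
For $\rho\geq0$ and $\delta>2$, we have
\begin{equation}\label{eq:step}
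\ln D_{\Lambda_\rho}(b_\rho)\leq\ln D_{\Lambda_{\rho+\delta}}(b_{\rho+\delta})-\delta G(\rho+\delta)+C|\Lambda| .
\end{equation}
\end{prop}

\begin{proof}
Write $\Lambda'=\Lambda_{\rho+\delta}$. If $\Lambda'$ is empty, \eqref{eq:step} holds because its left hand side is nonpositive. Otherwise, take $\kappa=c(\rho+\delta)$ in \eqref{def:varphi}, and let
$$A=W_{\Lambda_\rho}(b_\rho),\qquad S=\Op(\varphi):L^2(\Lambda')\to L^2(\Lambda_\rho).$$
By property (3), $S^*S=W_{\Lambda'}(\varphi^2)$ and $S^*AS=W_{\Lambda'}(b_\rho\varphi^2)$. Since $A\leq I$, Lemma \ref{lem:operators}(a) gives
\begin{equation}\label{eq:step1}
\ln D_{\Lambda_\rho}(b_\rho)\leq\ln D_{\Lambda'}(b_\rho\varphi^2)-\ln D_{\Lambda'}(\varphi^2).
\end{equation}
From \eqref{eq:Jensen} and property (2), we see that
\begin{equation}\label{eq:step2}
\ln D_{\Lambda'}(\varphi^2)\geq\delta G(\rho+\delta)-C|\Lambda| .
\end{equation}

Next, $c\geq\kappa$ on $[\rho,\rho+\delta]$, so that $b_\rho e^{2\delta w}\leq b_{\rho+\delta}$. Property (1) then yields $b_\rho\varphi^2\leq4b_{\rho+\delta}$. Moreover, $(b_\rho\varphi^2-1)_+$ is at most $3$ for $|k|\leq1$, and at most $3\eta^2$ for $|k|>1$. Hence \eqref{eq:compare} with $M=4$ shows that
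\begin{equation}\label{eq:step3}
\ln D_{\Lambda'}(b_\rho\varphi^2)\leq\ln D_{\Lambda'}(b_{\rho+\delta})+C|\Lambda| .
\end{equation}
Inserting \eqref{eq:step2} and \eqref{eq:step3} into \eqref{eq:step1} gives \eqref{eq:step}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:WH}(a)}
Take $\delta=3+\sqrt L$ and $J=\lceil L/\delta\rceil\leq1+\sqrt L$. We add the inequalities \eqref{eq:step} for $\rho=0,\delta,\ldots,(J-1)\delta$. As $D_{\Lambda_{J\delta}}(b_{J\delta})\leq1$, the result is
$$\ln D_\Lambda(b)\leq-\delta\sum_{j=1}^JG(j\delta)+CJ|\Lambda| .$$
The function $G$ is nonincreasing, is bounded by $\gamma_d|\Lambda|$, and vanishes for $\rho>L$. Therefore
$$\delta\sum_{j=1}^JG(j\delta)\geq\int_\delta^{(J+1)\delta}G(\rho)\,d\rho\geq\cI(\Lambda,c)-\delta\gamma_d|\Lambda| ,$$
and \eqref{eq:upper} follows. \qed

\section{Lower bound for $\ln D_\Lambda(b)$}\label{sec:lower}

\subsection{An estimate in a half-space}
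For $\rho\geq0$, define
\begin{equation}\label{def:E}
E_\rho(k)=\exp\left(-\int_0^\rho\left(c(\tau)^2-|k|^2\right)_+^{1/2}d\tau\right).
\end{equation}
Since $c$ is nonincreasing,
\begin{equation}\label{eq:Eb}
E_\rho(k)^2=b(k)\qquad\textrm{for }|k|\geq c(\rho).
\end{equation}
For $|k|<c(\rho)$, on the other hand, $E_\rho^2$ may be exponentially larger than $b$. The following lemma says that, for a function supported in a half-space, this excess is not felt within distance $\rho$ of the boundary, nor outside the half-space.

\begin{lem}\label{lem:half}
Let $n$ be a unit vector, $h\in\R$ and $\rho>0$. If $f\in L^2(\R^d)$ vanishes on $\{x\cdot n>h\}$, then
\begin{equation}\label{eq:half}
\int_{x\cdot n>h-\rho}\left|\Op(E_\rho)f(x)\right|^2dx\leq4\int_{\R^d}b(k)|\widehat f(k)|^2dk .
\end{equation}
\end{lem}

\begin{proof}
Both symbols are radial, so we may assume that $n=(1,0,\ldots,0)$ and $h=0$. Write $k=(k_1,k')$, where $k'=0$ if $d=1$. For $|k'|<c(\rho)$ and $\Im z\geq0$, put
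$$\Theta(z,k')=\exp\left(i\int_0^\rho\sqrt{z^2-\kappa_\tau^2}\,d\tau\right),\qquad\kappa_\tau=\left(c(\tau)^2-|k'|^2\right)^{1/2}>0 .$$
The square root is analytic off $[-\kappa_\tau,\kappa_\tau]$ and behaves like $z$ at infinity; on the real axis we take its limit from above. For $|k'|\geq c(\rho)$, put $\Theta=0$.

We first show that
\begin{equation}\label{eq:ETheta}
|E_\rho(k)-\Theta(k)|\leq2\sqrt{b(k)},\qquad k\in\R^d .
\end{equation}
For real $k_1$, the imaginary part of $\sqrt{k_1^2-\kappa_\tau^2}$ is $(c(\tau)^2-|k|^2)_+^{1/2}$. Its real part vanishes when $|k|\leq c(\tau)$. Thus $|\Theta|\leq E_\rho$ on $\R^d$, and $\Theta=E_\rho$ for $|k|<c(\rho)$. Together with \eqref{eq:Eb}, this gives \eqref{eq:ETheta}.

We next show that
\begin{equation}\label{eq:causal}
\Op(\Theta)f=0\qquad\textrm{on }\{x_1>-\rho\}.
\end{equation}
The square root maps the upper half-plane into itself, so
$$\sqrt{z^2-\kappa_\tau^2}-z=-\frac{\kappa_\tau^2}{\sqrt{z^2-\kappa_\tau^2}+z}$$
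has positive imaginary part there. Hence $e^{-i\rho z}\Theta(z,k')$ is analytic and bounded by $1$ for $\Im z>0$.

The Fourier transform identifies $L^2((-\infty,0))$ with the Hardy space $H^2$ of the upper half-plane. For almost every $k'$ we therefore have $\widehat f(\cdot,k')\in H^2$, and consequently $e^{-i\rho z}\Theta(z,k')\widehat f(z,k')\in H^2$. This means that the inverse Fourier transform of $\Theta\widehat f$ in the variable $k_1$ is supported in $x_1\leq-\rho$, which is \eqref{eq:causal}.

By \eqref{eq:causal}, the left hand side of \eqref{eq:half} is at most $\|\Op(E_\rho-\Theta)f\|^2$. The lemma now follows from \eqref{eq:ETheta} and Plancherel's theorem.
\end{proof}

\subsection{Reduction to a polytope}
In the rest of this section, $\Lambda$ is convex, $r=r(\Lambda)\geq1$ and $\Delta=\diam\Lambda\geq2r$.

\begin{lem}\label{lem:polytope}
There is a bounded open polytope $P\supset\Lambda$, given as the intersection of at most $(7\Delta)^d$ half-spaces, such that
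$$|P|\leq2^d|\Lambda|,\qquad P_\rho\subset\Lambda_{\rho-1}\quad\textrm{for }\rho\geq1 .$$
\end{lem}

\begin{proof}
After a translation, $\B_1\subset\Lambda\subset\B_\Delta$. The support function $h(\nu)=\sup_{x\in\Lambda}x\cdot\nu$ is then $\Delta$-Lipschitz, and $1\leq h\leq\Delta$ on the unit sphere. Let $\cN$ be a maximal $\beta$-separated subset of the unit sphere, where $\beta=1/(3\Delta)$. Every unit vector lies within distance $\beta$ of $\cN$, and a volume count gives $\#\cN\leq(1+2/\beta)^d\leq(7\Delta)^d$. Let $P=\bigcap_{n\in\cN}\{x\cdot n<h(n)\}$. Then $P\supset\Lambda$, and
\begin{equation}\label{eq:Prho}
P_\rho=\bigcap_{n\in\cN}\{x:x\cdot n<h(n)-\rho\},\qquad\rho\geq0 .
\end{equation}

If $0\neq x\in P$, we choose $n\in\cN$ within $\beta$ of $x/|x|$ and find $(1-\beta)|x|\leq x\cdot n<\Delta$. Thus $|x|\leq2\Delta$. Now let $x\in P_\rho$, let $\nu$ be any unit vector, and choose $n\in\cN$ with $|n-\nu|\leq\beta$. Then
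$$x\cdot\nu<h(n)-\rho+2\Delta\beta\leq h(\nu)-\rho+1 .$$
For $\rho=0$ this gives $x\cdot\nu<2h(\nu)$, so that $P\subset2\Lambda$. For $\rho\geq1$ it gives $\min_\nu(h(\nu)-x\cdot\nu)>\rho-1$, that is, $x\in\Lambda_{\rho-1}$.
\end{proof}

By \eqref{eq:Prho}, the complement of $P_\rho$ is a union of $\#\cN$ half-spaces. Applying Lemma \ref{lem:half} to each of them, we obtain
\begin{equation}\label{eq:outside}
\int_{\R^d\setminus P_\rho}\left|\Op(E_\rho)f\right|^2dx\leq4(7\Delta)^d\langle f,W_P(b)f\rangle,\qquad f\in L^2(P),\quad\rho>0 .
\end{equation}

\subsection{A comparison operator}
We now use \eqref{eq:outside} to bound $W_P(b)$ from below by an operator whose determinant can be estimated. Put
$$\delta=\frac1{2r},\qquad\rho_j=j\delta,$$
and let $J$ be the least integer such that $P_{\rho_J}$ is empty. By Lemma \ref{lem:polytope}, $P_\rho$ is empty for $\rho\geq r+1$. Hence $1\leq J\leq5r^2$.

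For $1\leq j\leq J$, define
$$g_j(k)=\int_{\rho_{j-1}}^{\rho_j}\left(c(\tau)^2-|k|^2\right)_+^{1/2}d\tau,\qquad S_j=\Op(e^{g_j}):L^2(P_{\rho_{j-1}})\to L^2(\R^d).$$
Note that $0\leq g_j\leq\delta$ and $S_j^*S_j=W_{P_{\rho_{j-1}}}(e^{2g_j})\geq I$. We define operators $X_J,\ldots,X_0$ on $L^2(\R^d)$ by
\begin{equation}\label{def:X}
X_J=I,\qquad X_{j-1}=\left(S_j^*X_jS_j\right)\oplus I\quad\textrm{on }L^2(P_{\rho_{j-1}})\oplus L^2(\R^d\setminus P_{\rho_{j-1}}).
\end{equation}
By downward induction, $X_j\in\cS$ and $X_j\geq I$ for all $j$.

\begin{prop}\label{prop:X}
With $M=4J(7\Delta)^d$, we have
\begin{equation}\label{eq:Xform}
\langle f,X_0^{-1}f\rangle\leq M\langle f,W_P(b)f\rangle,\qquad f\in L^2(P),
\end{equation}
and
\begin{equation}\label{eq:Xdet}
\ln\det X_0\leq\cI(\Lambda,c)+C|\Lambda| .
\end{equation}
\end{prop}

\begin{proof}
Let $u_j=\Op(E_{\rho_j})f$, and let $v_j$ be the restriction of $u_j$ to $\R^d\setminus P_{\rho_j}$. Then $u_0=f$, $v_0=0$ and $v_J=u_J$. Since $E_{\rho_{j-1}}=e^{g_j}E_{\rho_j}$, the restriction of $u_{j-1}$ to $P_{\rho_{j-1}}$ is $S_j^*u_j$.

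The operator $X_j^{1/2}S_j(S_j^*X_jS_j)^{-1}S_j^*X_j^{1/2}$ is an orthogonal projection, and so
$$S_j(S_j^*X_jS_j)^{-1}S_j^*\leq X_j^{-1}.$$
In view of \eqref{def:X}, this implies
\begin{align*}
\langle u_{j-1},X_{j-1}^{-1}u_{j-1}\rangle&=\langle S_j^*u_j,(S_j^*X_jS_j)^{-1}S_j^*u_j\rangle+\|v_{j-1}\|^2\\
&\leq\langle u_j,X_j^{-1}u_j\rangle+\|v_{j-1}\|^2 .
\end{align*}
Adding these inequalities gives $\langle f,X_0^{-1}f\rangle\leq\sum_{j=1}^J\|v_j\|^2$. We bound each term by \eqref{eq:outside} and arrive at \eqref{eq:Xform}.

We turn to the determinant. Since $X_j\geq I$, Lemma \ref{lem:operators}(a) gives
$$\det X_{j-1}\leq\det X_j\cdot D_{P_{\rho_{j-1}}}(e^{2g_j}).$$
We estimate the last factor by the upper bound in \eqref{eq:Jensen}. Using $e^{2g_j}-1\leq2g_je^{2\delta}$ and \eqref{eq:hemisphere}, we find
\begin{equation}\label{eq:Xsum}
\ln\det X_0\leq e^{2\delta}\gamma_d\sum_{j=1}^J\int_{\rho_{j-1}}^{\rho_j}c(\rho)^{d+1}|P_{\rho_{j-1}}|\,d\rho .
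\end{equation}
For $\rho<2$ the integrand is at most $|P|$. If $\rho\geq2$ and $\rho\in[\rho_{j-1},\rho_j]$, then $P_{\rho_{j-1}}\subset P_{\rho-1}\subset\Lambda_{\rho-2}$ and $c(\rho)\leq c(\rho-2)$. Thus \eqref{eq:Xsum} yields
$$\ln\det X_0\leq e^{1/r}\left(2\gamma_d|P|+\cI(\Lambda,c)\right).$$
Finally, $e^{1/r}\leq1+2/r$, $\cI(\Lambda,c)\leq\gamma_dr|\Lambda|$ and $|P|\leq2^d|\Lambda|$. This proves \eqref{eq:Xdet}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:WH}(b)}
Let $A=W_P(b)$, and let $B$ be the restriction of $X_0^{-1}$ to its invariant subspace $L^2(P)$. Then $B\leq I$ and $\det B=1/\det X_0$. By \eqref{eq:Xform}, $B\leq MA$. Lemma \ref{lem:operators}(b) therefore gives
$$\ln D_P(b)\geq-\ln\det X_0-2(1+\ln M)\tr(I-A).$$
Here $\tr(I-A)\leq(2\pi)^{-d}\omega_d|P|\leq C|\Lambda|$. Also $1+\ln M\leq C\ln\Delta$, because $J\leq5r^2$ and $\Delta\geq2r\geq2$. Since $D_\Lambda(b)\geq D_P(b)$ by Lemma \ref{lem:symbols}, the bound \eqref{eq:lower} follows from \eqref{eq:Xdet}. \qed

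\section{Proofs of Theorems \ref{thm:asy} and \ref{thm:disp}}\label{sec:proofs}

In this section $\Lambda=R\Omega$, $R\geq1$ and $0<T\leq1$. Constants may depend on $\Omega$ and $\ve$.

\subsection{The profile of the Fermi factor}

\begin{lem}\label{lem:Abel}
Assume \eqref{eq:admissible}. Then $c(\rho)=c_\ve(T\rho)$ is a profile, and the symbol attached to it by \eqref{def:b} is
\begin{equation}\label{eq:bFermi}
b(k)=\exp\left(-\frac{(\ve(1)-\ve(|k|^2))_+}{T}\right).
\end{equation}
Furthermore,
\begin{equation}\label{eq:FtoD}
\left|F_\ve(R;T)-\ln D_\Lambda(b)\right|\leq CR^d .
\end{equation}
\end{lem}

\begin{proof}
For $0<y<1$, the set $\{\rho:c_\ve(\rho)^2>y\}$ is an interval of length $\varrho(\sqrt y)$. Hence, for $0\leq s<1$, Tonelli's theorem and \eqref{def:varrho} give
\begin{align*}
2\int_0^\infty\left(c_\ve(\rho)^2-s\right)_+^{1/2}d\rho&=\int_s^1\frac{\varrho(\sqrt y)}{\sqrt{y-s}}\,dy\\
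&=\frac1\pi\int_s^1\ve'(v)\int_s^v\frac{dy}{\sqrt{(v-y)(y-s)}}\,dv=\ve(1)-\ve(s).
\end{align*}
The case $s=0$ shows that $c_\ve$ is integrable. The case $s=|k|^2$ gives \eqref{eq:bFermi} for $|k|<1$. For $|k|\geq1$ both sides of \eqref{eq:bFermi} equal $1$.

Let $a=1-\sigma_T$, with $\sigma_T$ as in \eqref{eq:Fermigen}. Since $e^{x_+}\leq1+e^x\leq2e^{x_+}$, we have $a\leq b\leq2a$. Moreover, for $T\leq1$,
$$\int(1-b)\,dk\leq\int(1-a)\,dk\leq\omega_d+\int_{|k|>1}e^{\ve(1)-\ve(|k|^2)}dk\leq C .$$
Two applications of \eqref{eq:compare} now give \eqref{eq:FtoD}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:disp}}
We have $r(\Lambda)=R$ and $\Lambda_{R\rho}=R\Omega_\rho$. For the profile of Lemma \ref{lem:Abel}, it follows that
\begin{equation}\label{eq:scaling}
\cI(\Lambda,c)=\gamma_dR^{d+1}\int_0^1c_\ve(RT\rho)^{d+1}|\Omega_\rho|\,d\rho .
\end{equation}
The error terms in \eqref{eq:upper}, \eqref{eq:lower} and \eqref{eq:FtoD} are all $O(R^{d+1/2})$, which proves \eqref{eq:disp}. \qed

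\subsection{Proof of Theorem \ref{thm:asy}}
Now $\ve(s)=s/2$, so that
$$c(\rho)=\left(1-\pi^2T^2\rho^2\right)_+^{1/2},\qquad\ell(c)=\frac1{\pi T}.$$
By \eqref{eq:scaling}, $\cI(\Lambda,c)=R^{d+1}\Phi_\Omega(\pi RT)$. Put $L_*=\min(R,1/T)\geq1$. On account of \eqref{eq:FtoD}, the estimate \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:goal}
\left|\ln D_\Lambda(b)+\cI(\Lambda,c)\right|\leq CR^d\sqrt{L_*}.
\end{equation}

The upper bound in \eqref{eq:goal} is \eqref{eq:upper}, since $L\leq L_*$. If $L_*\geq R^{2/3}$, then $\ln(\diam\Lambda)\leq C\sqrt{L_*}$, and the lower bound follows from \eqref{eq:lower}.

Suppose then that $L_*<R^{2/3}$, in which case $L_*=1/T$. After a translation, $\B_R\subset\Lambda$. For $0<\rho<R$, convexity gives $(1-\rho/R)\Lambda+\B_\rho\subset\Lambda$. Hence, for all $\rho\geq0$,
\begin{equation}\label{eq:homothety}
|\Lambda_\rho|\geq\left(1-\frac\rho R\right)_+^d|\Lambda|\geq\left(1-\frac{d}{R}\,\rho\right)|\Lambda| .
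\end{equation}
By \eqref{eq:Jensen}, \eqref{eq:hemisphere} and \eqref{eq:homothety},
$$\ln D_\Lambda(b)\geq-\gamma_d|\Lambda|\int_0^{\ell(c)}c(\rho)^{d+1}d\rho\geq-\cI(\Lambda,c)-\frac{d\,\gamma_d\,\ell(c)^2}{2R}|\Lambda| .$$
Since $\ell(c)^2/R\leq L_*^2/R\leq\sqrt{L_*}$, this establishes \eqref{eq:goal}, and with it \eqref{eq:main}.

Finally, for $\rho\leq L_*/(2\pi)$ we have $c(\rho)\geq1/2$ and, by \eqref{eq:homothety}, $|\Lambda_\rho|\geq2^{-d}|\Lambda|$. Therefore $\cI(\Lambda,c)\geq R^dL_*/C$. Dividing \eqref{eq:main} by $\cI(\Lambda,c)$ gives a relative error $O(L_*^{-1/2})$, which is \eqref{eq:mainrel}. \qed

\section{Proof of Theorem \ref{thm:transition}}\label{sec:transition}

We write $\alpha=(d+1)/2$.

\medskip\noindent\emph{Part} (a). For $0\leq t<1$, the binomial series gives
\begin{equation}\label{eq:series}
\Phi_\Omega(t)=\gamma_d\sum_{j=0}^\infty(-1)^j\binom\alpha j\mu_jt^{2j},\qquad\mu_j=\int_0^1\rho^{2j}|\Omega_\rho|\,d\rho .
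\end{equation}
So $\Phi_\Omega$ is analytic on $[0,1)$. As $|\Omega_\rho|>0$ for every $\rho<1$, we have $\mu_j^{1/j}\to1$.

If $d$ is even, the numbers $(-1)^j\binom\alpha j$ have a constant sign for $j>\alpha$, and they decay like a power of $j$. The series \eqref{eq:series} thus has radius of convergence $1$, and its coefficients are eventually of one sign. By Pringsheim's theorem, $t=1$ is a singular point.

If $d$ is odd, the sum of \eqref{eq:series} is the polynomial $\Pi(t)=\gamma_d\int_0^1(1-t^2\rho^2)^\alpha|\Omega_\rho|\,d\rho$. For every $t>1$,
$$\Pi(t)-\Phi_\Omega(t)=\gamma_d\int_{1/t}^1\left(1-t^2\rho^2\right)^\alpha|\Omega_\rho|\,d\rho\neq0 .$$
Hence $\Phi_\Omega$ is not analytic at $t=1$ in this case either.

\medskip\noindent\emph{Part} (b). For $0<t<1/\rho_*$, define
$$\Phi^+_\Omega(t)=\gamma_d\int_0^{1/t}\left(1-t^2\rho^2\right)^\alpha p(\rho)\,d\rho+\gamma_d\int_0^{\rho_*}\left(1-t^2\rho^2\right)^\alpha\left(|\Omega_\rho|-p(\rho)\right)d\rho .$$
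The first term is a polynomial in $1/t$, and the second is analytic for $t<1/\rho_*$. For $1\leq t<1/\rho_*$ we have $\Phi_\Omega^+(t)=\Phi_\Omega(t)$, while for $t<1$,
$$\Phi_\Omega(t)-\Phi^+_\Omega(t)=-\gamma_d\int_1^{1/t}\left(1-t^2\rho^2\right)^\alpha p(\rho)\,d\rho .$$
We substitute $\rho=1+s(1-t)/t$, $0\leq s\leq1$. Then, uniformly in $s$,
$$1-t\rho=(1-t)(1-s),\qquad1+t\rho=2+O(1-t),\qquad p(\rho)=(-1)^mvs^m(1-t)^m(1+O(1-t)).$$
The difference therefore equals
$$(-1)^{m+1}2^\alpha\gamma_dv\,(1-t)^{m+\alpha+1}(1+O(1-t))\int_0^1s^m(1-s)^\alpha ds,$$
which is \eqref{eq:order}.

\medskip\noindent\emph{Part} (c). For the ball, $|\Omega_\rho|=\omega_d(1-\rho)^d$. Let $\Omega=\bigcap_i\{x\cdot n_i<h_i\}$ be a polytope, with unit normals $n_i$, and consider the polytope
$$Q=\{(x,\rho)\in\R^{d+1}:\rho\geq0,\ x\cdot n_i+\rho\leq h_i\textrm{ for all }i\}.$$
Its section at height $\rho<1$ is $\overline{\Omega_\rho}$, and its section at height $1$ is $Z$. Choose $\rho_*\in(0,1)$ so that no vertex of $Q$ has height in $(\rho_*,1)$. The part of $Q$ above $\rho_*$ is then the convex hull of its sections at the heights $\rho_*$ and $1$. Consequently,
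$$\overline{\Omega_\rho}=s\,\overline{\Omega_{\rho_*}}+(1-s)Z,\qquad s=\frac{1-\rho}{1-\rho_*},\qquad\rho_*\leq\rho<1 .$$
By Minkowski's theorem, $|\Omega_\rho|=\sum_{j=0}^d\binom djV_js^{d-j}(1-s)^j$. Here $V_j$ is the mixed volume of $d-j$ copies of $\overline{\Omega_{\rho_*}}$ and $j$ copies of $Z$. As $\Omega_{\rho_*}$ is open and nonempty, $V_j$ is positive for $j\leq\dim Z$ and zero otherwise; see \cite[Section 5.1]{Schneider}. This polynomial vanishes at $\rho=1$ exactly to order $d-\dim Z$, and the theorem is proved. \qed

\appendix

\section{Agreement of \eqref{eq:ball} with the Coulomb gas prediction}

Let $t=\pi u/2>0$. For $d=1$, \eqref{eq:ball} equals $\frac12-\frac{t^2}{12}$ if $t\leq1$, and $\frac2{3t}-\frac1{4t^2}$ if $t\geq1$. These are the two branches of $\Phi_1(u)$ in \cite{DLS}.

For $d\geq2$, the prediction of \cite{DLS} is
\begin{equation}\label{eq:DLS}
\Phi_d(u)=\frac2{(d-2)!}\int_0^1\lambda^{d-2}\psi(\lambda)\,d\lambda,
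\end{equation}
where
$$24\psi=\frac{3(3y-1)\lambda^2}{y}-\frac{2(5y+1)\lambda}{\sqrt y}+y+5+6\lambda\left(\lambda\ln\frac y{\lambda^2}+\frac{2(\lambda-\sqrt y)\arccos\sqrt y}{\sqrt{y(1-y)}}\right)$$
and $y\in[(1-t^2)_+,1]$ is determined by $\lambda=\sqrt y-\sqrt{y(1-y)}/t$.

We parametrize these relations by
$$y=c^2,\qquad c=\sqrt{1-t^2\rho^2},\qquad\lambda=c\,(1-\rho),\qquad0\leq\rho<\min(1,1/t).$$
As $\rho$ increases, $\lambda$ decreases from $1$ to $0$. In this parametrization,
$$\psi=\frac{\rho^2}4+\frac{t^2\rho^3}3-\frac{3t^2\rho^4}8-\frac{\lambda^2}2\ln(1-\rho)-\frac{\lambda\arcsin(t\rho)}{2t}.$$
Since $d\lambda/d\rho=-(1+t^2\rho-2t^2\rho^2)/c$, differentiation gives
$$\frac{d\psi}{d\lambda}=-\lambda\ln(1-\rho)-\frac{\rho c}2-\frac{\arcsin(t\rho)}{2t},\qquad\frac{d^2\psi}{d\lambda^2}=-\ln(1-\rho).$$
Thus $\psi$, $\psi'$ and $\psi''$ vanish at $\lambda=1$. As $\lambda\to0$, the first two stay bounded and $0\leq\psi''\leq\ln(1/\lambda)$. We may therefore integrate by parts three times in \eqref{eq:DLS} without boundary terms, and we obtain
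$$\Phi_d(u)=-\frac2{(d+1)!}\int_0^1\lambda^{d+1}\psi'''(\lambda)\,d\lambda=\frac2{(d+1)!}\int_0^{\min(1,1/t)}c^{d+1}(1-\rho)^d\,d\rho=\Phi_{\B_1}(t).$$

\end{document}
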